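\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\qt}{\mathcal{Q}}
\newcommand{\skel}{\mathtt{skel}\,}
\newcommand{\vn}{\mathbf{n}}

\title{Geometric Realizations by Shortening and Filling\\[0.5em]
\large A Short Proof for Reuleaux Polyhedra and Diameter Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of Damásdi's theorem that every 2-connected strongly involutive self-dual map, simple or not, is the skeleton of a Reuleaux polyhedron. The same argument realizes every simple non-bipartite quadrangulation of the projective plane, together with its embedding, as a diameter graph in $\R^3$.

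The original proof doubles a point and separates the two copies by flexing a bar framework. We take the new point from the boundary of the ball polytope of the old ones, after shortening at most one diameter. Planarity forces a suitable point to exist, and it automatically has the right distances and lies in the right face. No rigidity theory and no external generation theorem for quadrangulations are needed.

We also recover the characterization of all diameter graphs in $\R^3$.
\end{abstract}

\section{Introduction}

Damásdi \cite{D2} recently determined the possible combinatorial types of Reuleaux polyhedra. His theorem proves conjectures of Kupitz, Martini and Perles \cite{KMP} and of Montejano, Pauli, Raggi and Roldán-Pensado \cite{MPRR}. Here we derive it, in full generality, from two elementary operations on point sets.

\subsection{Summary of earlier work}

Let $X\subset\R^3$ be a finite set of diameter 1. Its pairs at distance 1 are called \emph{diameters}, and they are the edges of the \emph{diameter graph} $\Gamma(X)$. By a theorem of Grünbaum, Heppes and Straszewicz (see \cite{KMP}) there are at most $2|X|-2$ of them, and $X$ is \emph{extremal} if equality holds. Intersecting the closed unit balls around the points of $X$ gives the \emph{ball polytope} $\Bc(X)$, which for extremal $X$ is called a \emph{Reuleaux polyhedron}. Its vertices and edges form a planar map $\skel\Bc(X)$.

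A self-duality $\tau$ of a planar map is \emph{strongly involutive} if $\tau^2$ is the identity and no vertex $u$ lies on the face $\tau(u)$. A map with such a self-duality is an \emph{SISD map}. Kupitz, Martini and Perles proved that skeletons of Reuleaux polyhedra are 2-connected SISD maps, the duality pairing each facet with the center of its sphere. They conjectured the converse for simple 3-connected maps. Damásdi proved it without that restriction.

\begin{theorem}[Theorem 1.4 in \cite{D2}]\label{thm:skeleton}
Let $G$ be a 2-connected SISD map, with parallel edges allowed. Then $G$ is isomorphic, as a map, to $\skel\Bc(X)$ for some extremal set $X\subset\R^3$.
\end{theorem}

Factoring the vertex-face incidence map of a Reuleaux polyhedron $\Bc(X)$ by its duality gives the \emph{diameter quadrangulation} $\qt(X)$, an embedding of $\Gamma(X)$ in the projective plane. Following \cite{D1,D2}, we abbreviate ``simple non-bipartite quadrangulation of the projective plane'' to \emph{NBQP map}.

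\begin{theorem}[Theorem 1.6 in \cite{D2}]\label{thm:nbqp}
Every NBQP map is isomorphic to $\qt(X)$ for some extremal set $X\subset\R^3$.
\end{theorem}

The proof in \cite{D2}, the only one we know of, generates NBQP maps by vertex splittings, using a theorem of Negami and Nakamoto \cite{NN}. To realize a splitting, it puts two vertices at the same point and shows that this degenerate framework is stress-free. A dimension count gives an infinitesimal motion separating them, which is then extended to a flexing. It remains to verify that, for the right direction of the flexing, the unwanted unit distances decrease and the new edges appear in the right cyclic orders.

\subsection{New proof}

We also argue by induction, but the new point never starts as a copy of an old one. We use the following operations, see Figure \ref{fig:step}.
\begin{itemize}
\item \emph{Shortening.} Any diameter can be made slightly shorter while the others are kept. This merges two quadrangles into a hexagon.
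\item \emph{Filling.} Inside a quadrangle there is an edge of the ball polytope, and inside a hexagon there is a vertex of it. We add a point of this edge, or this vertex, to the set.
\end{itemize}
The main observation is that the incidence map of a ball polytope has only quadrangular faces, so a hexagon cannot be empty. The point we need is therefore already present. It lies in the ball polytope, so adding it keeps the diameter equal to 1, and it lies in the prescribed face, so the embedding is correct. This replaces both the construction of the flexing and its verification.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9,
 bl/.style={circle,fill,inner sep=1.7pt},
 wh/.style={circle,draw,fill=white,inner sep=1.7pt}]
\draw (0,1)--(0,-1);
\begin{scope}[xshift=10cm]
 \foreach \a in {90,210,330}{\draw (0,0)--(\a:1);}
 \node[bl,label=below:$v$] at (0,0){};
\end{scope}
\foreach \s in {0,5,10}{
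 \begin{scope}[xshift=\s cm]
  \draw (90:1)--(150:1)--(210:1)--(270:1)--(330:1)--(30:1)--cycle;
  \foreach \a/\m in {90/1,210/2,330/3}{\node[wh] at (\a:1){}; \node at (\a:1.35){$b_{\m}$};}
  \foreach \a/\m in {270/1,30/2,150/3}{\node[bl] at (\a:1){}; \node at (\a:1.35){$c_{\m}$};}
 \end{scope}}
\draw[->] (1.7,0)--node[above]{\small shorten}(3.3,0);
\draw[->] (6.7,0)--node[above]{\small fill}(8.3,0);
\node at (5,0){$f$};
\node at (0,-2){$M'$}; \node at (5,-2){$H$}; \node at (10,-2){$M$};
\end{tikzpicture}
\caption{The induction step for a vertex of degree 3. For degree 2 only the filling is needed.}
\label{fig:step}
\end{figure}

The only fact we quote about ball polytopes is their basic cell structure (Theorem \ref{thm:cells}). In particular, the proof uses neither the characterization of extremal sets nor the self-duality theorem of \cite{KMP}, and it uses no result of \cite{D1,D2}.

Sections \ref{sec:prelim} and \ref{sec:cells} fix the combinatorial and geometric setting. The two operations are established in Section \ref{sec:cover}, and Section \ref{sec:generating} shows that they reach every map. Section \ref{sec:existence} completes the proofs of Theorems \ref{thm:skeleton} and \ref{thm:nbqp}. Section \ref{sec:thrackles} treats non-extremal diameter graphs, and Section \ref{sec:connections} records the origins of the ingredients.

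\section{Preliminaries}\label{sec:prelim}

Planar maps are drawn on the sphere and considered up to homeomorphism. A connected planar map is determined by its graph and its \emph{rotations}, the counterclockwise orders of the edges at the vertices. A \emph{quadrangulation} is a simple map in which every face is bounded by a 4-cycle. On the sphere it is bipartite, and we color its classes black and white. By Euler's formula, a planar quadrangulation with $N$ vertices has $2N-4$ edges, and every simple bipartite planar graph has a vertex of degree at most 3. If the faces of a simple planar map are bounded by cycles and the map is not itself a cycle, then distinct faces have distinct boundaries. We specify isomorphisms of such maps by their action on the vertices.

The \emph{radial map} $R(G)$ of a planar map $G$ has the vertices of $G$ as black vertices. It has a white vertex inside each face of $G$, joined within that face to the vertices on its boundary. If $G$ is loopless and 2-connected, its faces are bounded by cycles, so $R(G)$ is a quadrangulation with one face for each edge of $G$. Drawing the black diagonal of every face recovers $G$.

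A \emph{symmetric quadrangulation} is a planar quadrangulation with an involutive map automorphism $x\mapsto x^*$ that exchanges the colors, such that $x$ is never adjacent to $x^*$. Isomorphisms between these are required to preserve the colors and to commute with $*$. By \emph{the cube} we mean the cube with its antipodal involution. Both theorems concern symmetric quadrangulations:
\begin{enumerate}[label=\alph*)]
\item A 2-connected SISD map $G$ has no loop, since the dual of a loop is a bridge. Its strongly involutive self-duality makes $R(G)$ a symmetric quadrangulation.
\item An NBQP map $Q$ lifts to a quadrangulation $\widetilde Q$ of the sphere. The antipodal map exchanges the colors, since $Q$ is not bipartite, and it sends no vertex to a neighbor, since $Q$ has no loop. Thus $\widetilde Q$ is symmetric.
\end{enumerate}

\section{Cell structure of ball polytopes}\label{sec:cells}

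Call a finite set $X\subset\R^3$ \emph{admissible} if it has diameter 1 and each of its points is in at least two diameters. For $y\in X$, the \emph{facet} $F_y$ consists of the points of $\Bc(X)$ at distance 1 from $y$. For admissible sets the definitions of \cite{KMP} read as follows. The \emph{vertices} of $\Bc(X)$ are the points of $X$ together with all other points lying on at least three facets. We call the latter \emph{extra vertices}. The \emph{edges} are the arcs that remain of the sets $F_y\cap F_z$, $y\ne z$, when the vertices are removed.

\begin{theorem}[Theorems 5.2 and 6.1 in \cite{KMP}]\label{thm:cells}
If $X$ is admissible, then the vertices and edges of $\Bc(X)$ form a loopless 2-connected map $\skel\Bc(X)$ on the boundary of $\Bc(X)$. Its closed faces are the facets $F_y$, one for each $y\in X$.
\end{theorem}

The outer unit normal of $F_y$ at $p$ is $p-y$. These normals determine all cyclic orders on the boundary, which we always view from outside. This is a standard convexity fact (compare Lemmas 6.1 and 6.4 in \cite{KMP}), and we include the argument.

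\begin{lemma}\label{lem:normals}
Let $X$ be admissible.
\begin{enumerate}[label=\alph*)]
\item If distinct points $p_1,p_2,p_3$ lie on the boundary of $F_y$ in counterclockwise order, then $\det(p_1-y,\,p_2-y,\,p_3-y)>0$.
\item If distinct facets $F_{y_1},F_{y_2},F_{y_3}$ occur around a vertex $p$ in counterclockwise order, then $\det(p-y_1,\,p-y_2,\,p-y_3)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $w\ne0$ let $C(w)$ be the set of unit vectors $u$ with $|u-w|\le1$, that is, with $\langle u,w\rangle\ge|w|^2/2$. This cap is smaller than a hemisphere.

a) The set $F_y-y$ is the intersection of the caps $C(z-y)$, $z\in X\setminus\{y\}$. It is therefore a strictly convex region in an open hemisphere, and three of its boundary points in counterclockwise order span a positively oriented spherical triangle.

b) Let $U$ be the set of normals at $p$. For a facet $F_y$ containing $p$, pick $q\in F_y\setminus\{p\}$. The cap $C(p-q)$ contains $U$ and has $p-y$ on its boundary. Hence $U$ is the vertex set of a strictly convex spherical polygon. The tangent cone $\{w:\langle w,u\rangle\le0\text{ for all }u\in U\}$ of $\Bc(X)$ at $p$ thus has one facet for each $u\in U$, and these facets have the same counterclockwise order as the vertices of the polygon. They are the tangent cones of the facets of $\Bc(X)$ at $p$, which gives the claim.
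\end{proof}

\section{Double cover corresponding to an admissible set}\label{sec:cover}

Let $X$ be admissible and let $R_X$ be the radial map of $\skel\Bc(X)$, drawn on the boundary of $\Bc(X)$. It is a quadrangulation by Theorem \ref{thm:cells}. Write $y^*$ for the white vertex in $F_y$, and let $D_X$ be obtained from $R_X$ by deleting the extra vertices. So $D_X$ has vertex set $X\cup X^*$, and each diameter $xy$ gives two edges, $xy^*$ and $yx^*$.

Assign to an edge $py^*$ the normal $p-y$. By Lemma \ref{lem:normals}, the normals $\vn_1,\vn_2,\vn_3$ of three edges at a common vertex are linearly independent, and
\begin{equation}\label{eq:rule}
\text{the three edges are in counterclockwise order}\iff\det(\vn_1,\vn_2,\vn_3)>0.
\end{equation}
The edges $xy^*$ and $yx^*$ have opposite normals, so the exchange $x\leftrightarrow x^*$ reverses every rotation of $D_X$. When $D_X$ is connected, $*$ is therefore an orientation-reversing map automorphism.

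An extra vertex has at least three neighbors in $R_X$. They are white, so they belong to $D_X$. Consequently,
\begin{equation}\label{eq:extra}
\text{an extra vertex lying in a face $f$ of $D_X$ is joined to at least three white vertices of $f$,}
\end{equation}
and to nothing else.

\begin{lemma}[Shortening]\label{lem:shorten}
Let $X$ be admissible and let $E$ be a set of its diameters. The points of $X$ can be moved to distinct positions, forming a set $Y$, so that the pairs in $E$ have distance 1 and all other pairs have distance less than 1. If $Y$ is admissible, then $D_Y$ inherits its rotations from $D_X$.
\end{lemma}

\begin{proof}
For every nonempty $S\subset X$, the subgraph of $D_X$ induced by $S\cup S^*$ has a vertex of degree at most 3. So some point of $S$ has at most three neighbors in $S$ in the graph $\Gamma(X)$. Removing such points one after another and reversing the order, we list $X$ as $x_1,\dots,x_n$ so that each point has at most three earlier neighbors.

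For $t$ near 0 we define points $x_1(t),\dots,x_n(t)$ in turn, continuous in $t$ and with $x_i(0)=x_i$. For each earlier neighbor $x_j$ of $x_i$, we require $x_i(t)$ to lie on the sphere about $x_j(t)$ of radius 1 if $x_ix_j\in E$, and of radius $1-t$ otherwise. At $t=0$ these at most three spheres pass through $x_i$ with linearly independent normals $x_i-x_j$. (For two spheres, the normals are distinct and at most 1 apart.) A transversal intersection persists under small changes of the centers and radii, so $x_i(t)$ exists.

For small $t>0$ the points stay distinct, distances less than 1 stay less than 1, and the determinants in \eqref{eq:rule} keep their signs.
\end{proof}

Let $H$ be a properly 2-colored planar map with a color-exchanging involution $*$, and let $f\neq f^*$ be a face bounded by a cycle. To \emph{fill} $f$ means to add a black vertex $v$ in $f$, joined to the white vertices of $f$, and a white vertex $v^*$ in $f^*$, joined to the black vertices of $f^*$.

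\begin{lemma}[Filling]\label{lem:fill}
Let $Y$ be admissible with $D_Y$ connected, and let $f\ne f^*$ be a face of $D_Y$ bounded by a cycle of length 4 or 6. Then there is an admissible set $X=Y\cup\{p\}$ such that $D_X$ is obtained from $D_Y$ by filling $f$.
\end{lemma}

\begin{proof}
If $f$ is a hexagon, it is not a face of the quadrangulation $R_Y$, so it contains an extra vertex. Let $p$ be this vertex. By \eqref{eq:extra}, its neighbors are exactly the three white vertices of $f$.

If $f$ is a quadrangle, it contains no extra vertex by \eqref{eq:extra}, so it is a face of $R_Y$. Let $p$ be an interior point of the edge of $\Bc(Y)$ that runs through $f$.

In both cases $p\in\Bc(Y)\setminus Y$ lies in $f$, and for $y\in Y$ we have $|p-y|=1$ exactly when $y^*$ is a vertex of $f$. Hence $X=Y\cup\{p\}$ is admissible and $D_X$ has the required graph.

For the rotations, add $p$ to the drawing of $D_Y$ and join it to each white vertex $y^*$ of $f$ within $f\cap F_y$. By Lemma \ref{lem:normals} applied to $Y$, this drawing obeys \eqref{eq:rule}, so it is the map $D_X-p^*$. Applying $*$, we see that $D_X-p$ is $D_Y$ with $p^*$ placed in $f^*$. The vertices $p$ and $p^*$ are not adjacent and have no common neighbor, so these two maps display all rotations of $D_X$.
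\end{proof}

\section{Generating symmetric quadrangulations}\label{sec:generating}

\begin{lemma}\label{lem:reduce}
Every symmetric quadrangulation $M$ other than the cube arises from a symmetric quadrangulation $M'$ with two fewer vertices in one of the following ways:
\begin{enumerate}[label=\alph*)]
\item by filling a face;
\item by deleting two edges $e,e^*$, which creates two distinct faces $f,f^*$ bounded by 6-cycles, and then filling $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be a vertex of minimum degree, which is 2 or 3. By symmetry we may take $v$ black. Put $H=M-v-v^*$. The vertices $v$ and $v^*$ have different colors and are not adjacent, so they share no face. Thus the faces at $v$ merge into a face $f$ of $H$, and those at $v^*$ merge into a different face $f^*$.

Suppose $v$ has degree 2, with faces $vb_1cb_2$ and $vb_1c'b_2$. Then $c\ne c'$, as otherwise $M$ would be a 4-cycle and $v$ would be adjacent to $v^*$. So $f$ is bounded by a 4-cycle, and a) holds with $M'=H$.

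Suppose $v$ has degree 3, with faces $vb_2c_1b_3$, $vb_3c_2b_1$ and $vb_1c_3b_2$. The $c_i$ are distinct: if, say, $c_2=c_3$, then $b_1$ would have degree 2. So $f$ is bounded by the 6-cycle $b_1c_3b_2c_1b_3c_2$, as in Figure \ref{fig:step}. Call an index $i$ \emph{good} if $b_ic_i$ is not an edge of $M$ and $c_i\ne b_i^*$. For a good $i$, add to $H$ the edge $e=b_ic_i$ in $f$ and the edge $e^*=b_i^*c_i^*$ in $f^*$. These join two different non-adjacent pairs, neither of the form $xx^*$. The result is a symmetric quadrangulation $M'$ as in b). It remains to find a good index.

First assume that no $b_ic_i$ is an edge. If no index is good, then $c_i=b_i^*$ for all $i$, so $f$ and $f^*$ have the same boundary. Then $H$ is a 6-cycle and $M$ is the cube, which we excluded.

Now assume that, say, $b_1c_1$ is an edge. Then $\{v,c_1\}$ and $\{b_1,b_2,b_3\}$ span a complete bipartite graph $K$, which divides the sphere into three open regions. The vertex $c_2$ lies in the region bounded by $vb_1c_1b_3$, and $c_3$ lies in the one bounded by $vb_1c_1b_2$. Hence neither $b_2c_2$ nor $b_3c_3$ is an edge. Any two vertices of $K$ of different colors are adjacent, so $K$ contains no pair $x,x^*$. Thus the connected graph $K^*$ is disjoint from $K$ and lies in a single region. It contains $b_2^*$ and $b_3^*$ but at most one of $c_2$ and $c_3$, so 2 or 3 is good.
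\end{proof}

\section{Existence of Reuleaux polyhedra}\label{sec:existence}

\begin{theorem}\label{thm:symmetric}
Every symmetric quadrangulation $M$ is isomorphic to $D_X$ for some admissible set $X$. Moreover, $X$ is extremal and $D_X=R_X$.
\end{theorem}

\begin{proof}
We use induction on the number of vertices. The cube is realized by the regular tetrahedron. Otherwise take $M'$ from Lemma \ref{lem:reduce}, and write $M'=D_Z$ by induction.

In case a), apply Lemma \ref{lem:fill} to $Z$. In case b), the edges $e,e^*$ come from one diameter of $Z$. Shorten this diameter by Lemma \ref{lem:shorten}, keeping all others, and call the new set $Y$. Every face of $M'-e-e^*$ is bounded by a cycle, so this map is connected and has minimum degree at least 2. Hence $Y$ is admissible and $D_Y=M'-e-e^*$. Now apply Lemma \ref{lem:fill} to $Y$ and $f$. In both cases we obtain an admissible $X$ with $D_X=M$.

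All faces of $D_X$ are quadrangles, so by \eqref{eq:extra} there is no extra vertex, and $D_X=R_X$. Finally, $D_X$ has $2|X|$ vertices and hence $4|X|-4$ edges, so $X$ has $2|X|-2$ diameters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:skeleton}]
Theorem \ref{thm:symmetric} gives an extremal $X$ and a color-preserving isomorphism from $R(G)$ to $R_X$. The black diagonals form $G$ in the first map and $\skel\Bc(X)$ in the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nbqp}]
Let $Q$ be an NBQP map. Theorem \ref{thm:symmetric} gives an extremal $X$ and an isomorphism from $\widetilde Q$ to $R_X$ that turns the antipodal map into the duality $x\leftrightarrow F_x$. The two quotients are $Q$ and $\qt(X)$.
\end{proof}

\section{Diameter graphs and thrackles}\label{sec:thrackles}

The remaining characterization in \cite{D2} follows along the same chain of implications as there, with Lemma \ref{lem:shorten} in place of stress-freeness. A \emph{generalized thrackle} is a drawing of a graph in the plane in which any two edges meet an odd number of times, at proper crossings or at a common endpoint.

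\begin{theorem}[Theorem 1.8 in \cite{D2}]
For a simple graph $\Gamma$ with at least one edge, these conditions are equivalent:
\begin{enumerate}[label=\alph*)]
\item $\Gamma$ is the diameter graph of a finite set in $\R^3$;
\item $\Gamma$ can be drawn as a generalized thrackle;
\item $\Gamma$ is a subgraph of an NBQP map.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume c). Realize the NBQP map by Theorem \ref{thm:nbqp}, apply Lemma \ref{lem:shorten} with $E=E(\Gamma)$, and discard the points that are not vertices of $\Gamma$. This gives a). That a) implies b) is a theorem of Perlstein and Pinchasi \cite{PP}.

Assume b). By Cairns and Nikolayevsky \cite{CN}, $\Gamma$ embeds in the projective plane so that a cycle is non-contractible exactly when it is odd. The passage from here to c) is folklore, and one argument is the following. Add vertices and edges to obtain a simple triangulation, and lift it to the sphere. By the condition on cycles, we can 2-color the vertices so that antipodal vertices get different colors and the lift of $\Gamma$ is properly colored. Subdivide each monochromatic edge by a vertex of the other color. Each triangle becomes a quadrangle or a hexagon, and in each hexagon we join a new vertex to the three original corners. The result is a symmetric quadrangulation whose quotient contains $\Gamma$. The quotient is non-bipartite, because a path between antipodal vertices has odd length.
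\end{proof}

\section{Further connections}\label{sec:connections}

\subsection{Origins of the ingredients}

The plan of realizing the diameter graph first is due to Montejano et al.\ \cite{MPRR}. Carrying it out by induction from the tetrahedron, while tracking the rotations, is Damásdi's idea \cite{D2}. Self-dual maps were studied through involutions of radial maps by Archdeacon and Richter \cite{AR}, and in the present setting in \cite{D1}. The map $D_X$ is a version of Swanepoel's planar double cover of a diameter graph \cite{Sw}. He draws it without the ball polytope, whereas Lemma \ref{lem:fill} depends on seeing it inside $R_X$.

The reductions in Lemma \ref{lem:reduce} are special face contractions in the sense of \cite{NN}. They are symmetric forms of the low-degree reductions of planar quadrangulations \cite{Ba,BGG}, and they resemble the two Henneberg moves. Adding points on an edge of the Reuleaux tetrahedron is a classical construction (Example 1.1 in \cite{KMP}). Enlarging a set by vertices of its own ball polytope appears in the approximation of bodies of constant width \cite{Sa,Hy}. Our contribution is to control where such a vertex appears by shortening one diameter, and to show that this reaches every map.

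\subsection{Connection to the Barnette--Grünbaum argument}

Placing objects one at a time, each subject to at most three earlier constraints, is the device of Barnette and Grünbaum's proof of Steinitz's theorem \cite{BG}. Damásdi notes that diameter graphs have such orderings and that this also proves stress-freeness \cite[Section 7.2]{D2}. He further explains why the device does not directly realize a vertex splitting: the ordering would have to begin with the four vertices of the new face, which can be impossible \cite[Section 10.3]{D2}. This difficulty does not arise in Lemma \ref{lem:shorten}. The perturbation takes place before the new point is added, so the beginning of the ordering is not prescribed.

\section*{Declaration of AI usage}

The proof and the text of this paper were produced by an AI system. The theorems attributed to \cite{D2} are Damásdi's, and only the proof is claimed as new.

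\end{document}
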